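# A short proof of the Krichever–Novikov one-point construction of commuting difference operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever and Novikov construct commuting scalar difference operators of rank $l$ from a curve with one marked point and generic Tyurin parameters. We prove their theorem using only linear algebra and the Riemann–Roch theorem for divisors. The operators, their orders and their uniqueness all follow from one identity between lattices, $kS_n=S_{n-m}+\dots+S_{n+r}$. We also derive the associated solutions of the 2D Toda hierarchy.

## 1. The theorem

Let $\Gamma$ be a compact Riemann surface of genus $g$, with a marked point $P_0$ and a local coordinate $z=1/k$ vanishing at $P_0$. Let $A$ be the ring of meromorphic functions with no pole outside $P_0$. Put $\mathcal O=\mathbb C[[z]]$ and $K=\mathbb C((z))$. Vectors are rows, $\langle\cdots\rangle$ denotes the $\mathbb C$-span, and $T$ is the shift $n\mapsto n+1$.

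The *Tyurin parameters* are distinct points $\gamma_1,\dots,\gamma_{lg}\ne P_0$ and vectors $\alpha_s=(1,\alpha_{s1},\dots,\alpha_{s,l-1})$. Let $W$ be the space of meromorphic $\mathbb C^l$-valued functions on $\Gamma$ whose only poles outside $P_0$ are at most simple poles at the $\gamma_s$, with residues in $\mathbb C\alpha_s$. Clearly $AW\subset W$. Laurent expansion at $P_0$ embeds $W$ in $K^l$.

For $n\in\mathbb Z$, let $\chi_n$ be the $l\times l$ matrix with ones just above the diagonal, last row $(a_{1n},\dots,a_{ln})\in\mathbb C[k]^l$, and zeros elsewhere. Write
$$a_{qn}=v_{qn}+\hat a_{qn}(k),\qquad \hat a_{qn}(0)=0 .$$
We take $a_{1n}=\pm\det\chi_n$ to be a nonzero constant. This hypothesis is tacit in [1], and §5 shows why it is needed. Define
$$\Psi_0=I,\qquad \Psi_{n+1}=\chi_n\Psi_n,\qquad U_n=z\,\mathcal O^l\,\Psi_n .$$
Given $\eta_0\in\mathbb C^l$, a *Baker–Akhiezer function* is a sequence $\psi_n\in W$ with
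$$\psi_n=\Big(\eta_0+\sum_{p\ge1}\eta_{pn}z^p\Big)\Psi_n,\qquad\text{that is,}\qquad \psi_n\in\eta_0\Psi_n+U_n. \tag{1}$$

A generic effective divisor of degree $g$ is nonspecial. So for generic $\gamma_s$, the divisor $D=\sum\gamma_s$ splits into effective divisors as
$$D=D_1+\dots+D_l,\qquad \deg D_i=g,\qquad \mathcal L(D_i)=\mathbb C, \tag{2}$$
where $\mathcal L$ denotes the Riemann–Roch space.

The main result of [1] consists of the following two theorems, numbered as they are there.

**Theorem 1.** *Fix any $\Gamma,P_0,z$ and $\hat a_{qn}$, and any $D$ satisfying (2). For each $n$ there is a polynomial $\Delta_n\not\equiv0$ in finitely many of the quantities $\alpha_{sq}$, $v_{qi}$, $1/v_{1i}$ such that $K^l=W\oplus U_n$ whenever $\Delta_n\neq0$.*

*Hence for generic data, namely off the countably many hypersurfaces $\Delta_n=0$, the Baker–Akhiezer function exists and is unique for every $\eta_0$.*

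**Theorem 2.** *Let $2\le j\le l$, $a_{qn}=v_{qn}+\delta_{qj}k$ and $\eta_0^q=\delta_{qj}$. Suppose that the Baker–Akhiezer function exists and is unique. Then for every $f\in A$ with a pole of order $\tau$ there is a unique operator*
$$L_f=\sum_{p=-M}^{N}u_{pn}T^p,\qquad M=\tau(j-1),\quad N=\tau(l-j+1),$$
*such that $L_f\psi=f\psi$. These operators commute.*

## 2. Previous work and what is new

The theorems were announced without proof in [1]. The detailed treatment is Krichever and Novikov's [2], where the reconstruction of $\psi$ is presented as a Riemann problem on $\Gamma$, as for differential operators. In the differential case, Krichever [3] solved that problem by integral equations with a Cauchy kernel. Previato and Wilson [4] recast the solution in terms of the space $W$ and an infinite-dimensional Grassmannian; see the account in [5]. Later work on one-point operators, such as [9], builds on [2] to find explicit examples. I know of no later proof of the general theorem. My comparison is with the method as described in the introduction of [2] and in [5], rather than line by line with [2, §2.5].

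The space $W$ and the Riemann–Roch count of parameters are traditional. Counting alone leaves two difficulties, and the new content here is a short solution of each.

1. **The system defining $\psi_n$ must be nondegenerate.** For differential operators, $\Psi(x)$ is close to $I$ for small $x$, and one argues by continuity. The discrete matrix $\Psi_n$ is not close to $I$. We reduce to constant $\Psi_n$ by a diagonal rescaling, and the problem then splits into $l$ scalar problems.

2. **The $\tau l+1$ equations for the coefficients of $L_f$ must be solvable.** Matching expansions directly means tracking the pole orders of the entries of $\chi_{n+p}\cdots\chi_n$ and of the inverse products. We replace this by one lattice identity, which uses only a single step of the recurrence.

The complete proof is §§3–4. It uses no Riemann problem, integral equations, vector bundles or formal eigenfunctions.

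The idea of expanding $f\psi_n$ in a basis of shifts of $\psi$ comes from the rank one theory of Krichever [6] and Mumford [7]. Chains of lattices or sheaves go back to Drinfeld [8] and Mumford [7].

## 3. Proof of Theorem 1

**A square linear system.** Both $\Psi_n$ and $\Psi_n^{-1}$ are polynomial in $k$. Multiplying $K^l=\mathbb C[k]^l\oplus z\mathcal O^l$ by $\Psi_n$ therefore gives
$$K^l=\mathbb C[k]^l\oplus U_n .$$
The projection onto the first summand is $\pi_n(x)=[x\Psi_n^{-1}]_+\Psi_n$, where $[\ ]_+$ is the polynomial part.

Choose an upper bound $d\ge0$ for $\deg\Psi_n$ that depends only on $n$ and on bounds for the degrees of the $a_{qi}$. Then $U_n\subset k^d\mathcal O^l$, so $\pi_n$ preserves $k^d\mathcal O^l$. Consider the linear map
$$F:\mathcal L(D+dP_0)^l\to\mathbb C^{lg(l-1)}\oplus\mathbb C[k]^l_{\deg\le d},$$
$$F(x)=\Big(\big(\operatorname{res}_{\gamma_s}x^{q+1}-\alpha_{sq}\operatorname{res}_{\gamma_s}x^1\big)_{s,q},\ \pi_n(x)\Big).$$
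Its kernel is $W\cap U_n$. The divisor $D+dP_0\ge D_1$ is nonspecial, so by Riemann–Roch the source has dimension $l(lg+d+1-g)$. This is also the dimension of the target.

Put $\Delta_n=\det F$, computed in fixed bases. It is a polynomial in the $\alpha_{sq}$, the coefficients of the $a_{qi}$, and the $1/v_{1i}$. Moreover
$$\Delta_n\ne0\iff W\cap U_n=0 .$$
In that case $F$ is bijective for this $d$ and for every larger $d$. So $\pi_n:W\to\mathbb C[k]^l$ is bijective, which means $K^l=W\oplus U_n$. The unique solution of (1) is then the $W$-component of $\eta_0\Psi_n$.

**The determinant is not identically zero.** Choose a basis $\beta_1,\dots,\beta_l$ of $\mathbb C^l$ whose vectors have first coordinate $1$, and put $\alpha_s=\beta_i$ for $\gamma_s\in D_i$. If $\sum x_i\beta_i\in W\cap z\mathcal O^l$, then each $x_i$ lies in $\mathcal L(D_i)=\mathbb C$ and vanishes at $P_0$. So $W\cap z\mathcal O^l=0$.

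Consider the auxiliary matrices $\chi_i^\varepsilon$ whose last rows have entries $\delta_{q1}+\varepsilon^{l+1-q}\hat a_{qi}$. At $\varepsilon=0$ they are constant, so the corresponding space $U_n^\varepsilon$ is $z\mathcal O^l$ and $\det F\neq0$. By continuity, $W\cap U_n^\varepsilon=0$ for some $\varepsilon\ne0$.

Let $G=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{l-1})$. The matrices $\varepsilon^{-1}G^{-1}\chi_i^\varepsilon G$ have ones above the diagonal, and their last rows have entries $\varepsilon^{-l}\delta_{q1}+\hat a_{qi}$. So they have the prescribed nonconstant parts. Take these matrices and the vectors $\alpha_sG$ as data. The two spaces become $WG$ and $U_n^\varepsilon G$, which meet only in $0$. Thus $\Delta_n\neq0$ for these data. ∎

## 4. Proof of Theorem 2

Uniqueness of $\psi$ means that $W\cap U_n=0$ for all $n$.

Put $m=j-1\ge1$ and $r=l-j+1\ge1$. Multiplication by $\chi_n$ shifts rows up by one. So there is a sequence of vectors $e_n$ such that the rows of $\Psi_n$ are $e_{n-m},\dots,e_{n+r-1}$. In this notation $\psi_n\in e_n+U_n$, and the last row of $\Psi_{n+1}=\chi_n\Psi_n$ reads
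$$ke_n=e_{n+r}-\sum_{q=1}^{l}v_{qn}e_{n+q-j}. \tag{3}$$

**Step 1: consecutive lattices differ by one vector.** Define
$$S_n=U_n+U_{n+1}.$$
This is the $\mathcal O$-span of $ze_{n-m},\dots,ze_{n+r}$. Multiplying (3) by $z$ gives
$$e_n\equiv ze_{n+r}\pmod{U_n},\qquad e_n\equiv-v_{1n}\,ze_{n-m}\pmod{U_{n+1}}. \tag{4}$$
Hence $S_n=U_n+\mathcal Oe_n=U_{n+1}+\mathcal Oe_n$. Since $e_n$ is a row of both $\Psi_n$ and $\Psi_{n+1}$, this says that
$$S_n=U_n\oplus\mathbb Cx_n=U_{n+1}\oplus\mathbb Cx_n \tag{5}$$
holds for $x=e$.

The vector $\psi_n\in e_n+U_n$ is a nonzero element of $W\cap S_n$. It therefore lies in neither of the hyperplanes $U_n$, $U_{n+1}$ of $S_n$. So (5) holds for $x=\psi$ as well.

By (5), the space $U_i+\langle x_a,\dots,x_b\rangle$ is the same for all $a\le i\le b$, and it contains $S_i$. Thus, for both $x=e$ and $x=\psi$,
$$S_a+\dots+S_b=U_n+\langle x_a,\dots,x_b\rangle\qquad(a\le n\le b). \tag{6}$$

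**Step 2: multiply by $k$, using $x=e$.** We have $kU_n=U_n+\langle e_{n-m},\dots,e_{n+r-1}\rangle$. By (5), (3) and (6),
$$kS_n=kU_n+\mathbb C\,ke_n=U_n+\langle e_{n-m},\dots,e_{n+r}\rangle=S_{n-m}+\dots+S_{n+r}.$$

**Step 3: iterate, and use $x=\psi$.** For any integer $\tau\ge0$, put $M=\tau m$ and $N=\tau r$. Step 2 and (6) give
$$k^\tau S_n=S_{n-M}+\dots+S_{n+N}=U_n+\langle\psi_{n-M},\dots,\psi_{n+N}\rangle. \tag{7}$$
The chain $U_n\subset k^\tau U_n\subset k^\tau S_n$ shows that $U_n$ has codimension $\tau l+1=M+N+1$ in $k^\tau S_n$. So the vectors $\psi_i$ in (7) are linearly independent. Since they lie in $W$ and $W\cap U_n=0$,
$$\psi_{n-M},\dots,\psi_{n+N}\ \text{ is a basis of }\ W\cap k^\tau S_n. \tag{8}$$

Now let $f\in A$ have a pole of order $\tau$. Since $S_n$ is an $\mathcal O$-module, $fS_n=k^\tau S_n$. Hence $f\psi_n\in W\cap k^\tau S_n$. Its coordinates in the basis (8) are the required coefficients $u_{pn}$, and they are unique.

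Letting $\tau\to\infty$ in (8) shows that $(\psi_n)_{n\in\mathbb Z}$ is a basis of $W$. The operator $L_f$ is the matrix of multiplication by $f$ in this basis, so the $L_f$ commute. ∎

This completes the proof of the main result.

## 5. Complements

**The orders are exact.** Suppose $u_{Nn}=0$. Then (7) gives $f\psi_n\in k^\tau S_{n-1}=fS_{n-1}$. So $\psi_n\in W\cap S_{n-1}=\mathbb C\psi_{n-1}$, which is false. The same argument with $S_{n+1}$ shows $u_{-M,n}\ne0$.

**The rank is $l$.** A scalar sequence $(x_n)$ is the same as a linear functional $\psi_n\mapsto x_n$ on $W$. For $P\ne P_0$, it satisfies $L_fx=f(P)x$ for all $f$ exactly when the functional kills $\mathfrak m_PW$, where $\mathfrak m_P\subset A$ is the ideal of $P$. We have $A^l\subset W\subset h^{-1}A^l$ for any nonzero $h\in A$ vanishing on $D$. So $W$ is projective of rank $l$ over the Dedekind ring $A$, and $\dim W/\mathfrak m_PW=l$.

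**Why $a_{1n}$ is a nonzero constant.** If $a_{1n}=0$, then $\chi_n$ is singular. If some $a_{1i}$ is nonconstant, then some $\det\Psi_n$ has degree $\delta\neq0$ in $k$. For large $d$, the codimension of $U_n$ in $k^d\mathcal O^l$ is then $l(d+1)-\delta$, so the system for $\psi_n$ is no longer square.

- If $\delta>0$, there are more unknowns than equations, and uniqueness fails for all Tyurin parameters.
- If $\delta<0$, the system is overdetermined, and existence fails already for $g=0$. Indeed, solutions for $l$ independent vectors $\eta_0$ would have as determinant a nonzero holomorphic function on $\Gamma$ vanishing at $P_0$.

In particular, $j=1$ has to be excluded from Theorem 2. In that case the constant vector $(1,0,\dots,0)$ always lies in $W\cap U_1$.

## 6. The Toda flows

The third theorem of [1] deforms the construction to solutions of the 2D Toda hierarchy. We derive it from the fact that the $\psi_n$ form a basis of $W$. There are infinitely many times $t=(t_p^+,t_p^-)_{p\ge1}$, and the sequences $v_{qn}$ are unrestricted. We therefore work over $R=\mathbb C[[t]]$ and do not discuss convergence.

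**Theorem 3.** *Under the hypotheses of Theorem 2, there are deformations $\chi_n(t)$ of $\chi_n$, of the same form, and $\Psi_n(t)$ of $\Psi_n$, and matrices $M_n^{p\pm}$ polynomial in $k$, such that*
$$\Psi_{n+1}=\chi_n\Psi_n,\qquad \partial\Psi_n/\partial t_p^\pm=M_n^{p\pm}\Psi_n,$$
*and the following holds. There is a unique $\psi_n(t)\in W[[t]]$ of the form (1), and*
$$\varphi_n=y_n+\ln\big(1-\eta^1_{1n}/v_{1n}\big) \tag{9}$$
*solves the 2D Toda hierarchy. Here $y_n(t)$ is the background solution, for which $\partial e_n/\partial t_1^-=\exp(y_n-y_{n-1})\,e_{n-1}$.*

In [1] the last term of (9) is printed as $\ln(1+\eta_{1n}^{j-1})$. In the normalization (1), the computation gives (9), and this corrected formula is what I prove. As a check, the rescaling $k\to\lambda^rk$, $e_n\to\lambda^ne_n$ multiplies both $\eta^q_{1n}$ and $v_{qn}$ by $\lambda^{l+1-q}$. It leaves the logarithm in (9) invariant, but not the printed one.

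### Wave functions

We use the standard wave function form of the hierarchy ([10]; [11, §2.3]). Put
$$H=\mathbb C((\zeta^{-1}))\times\mathbb C((\zeta)),\qquad E=\Big(\exp\sum t_p^+\zeta^p,\ \exp\sum t_p^-\zeta^{-p}\Big)\in H[[t]].$$
Call a sequence $\Phi_n\in H[[t]]$ *normalized* if
$$\Phi_n=\big(\zeta^n+\text{lower powers},\ \ h_n\zeta^n+\text{higher powers}\big)E,\qquad h_n\in R^\times. \tag{10}$$
It is a *wave function* if also $\partial\Phi/\partial t_p^\pm=B_p^\pm\Phi$, where $B_p^+$ is a difference operator over $R$ involving $T^0,\dots,T^p$, and $B_p^-$ is one involving $T^{-p},\dots,T^{-1}$. These are the Sato equations, and the corresponding solution of the hierarchy is $\ln h_n$.

We use the following fact twice. It is proved by solving for coefficients in order of their degree in $t$.

> $(*)$ If $X=V\oplus U$, and $Q$ is a power series in $t$ of linear operators on $X$ with $Q(0)=1$, then $X[[t]]=V[[t]]\oplus U[[t]]\,Q$.

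Write $H(a,b)=\zeta^b\mathbb C[[\zeta^{-1}]]\times\zeta^a\mathbb C[[\zeta]]$. The next lemma is a version of Takasaki's solution of the initial value problem [10].

**Lemma.** *Let $\Phi_n^0\in H$ have the form (10) with $t=0$, and let $V$ be their span. There is a unique normalized sequence $\Phi_n\in V[[t]]$. It satisfies $\Phi_n(0)=\Phi_n^0$ and is a wave function. Moreover, for $a\le b$, each $x\in V[[t]]\cap H(a,b)[[t]]E$ is an $R$-linear combination of $\Phi_a,\dots,\Phi_b$.*

*Proof.* Given an element of $H$, a unique combination of the $\Phi_i^0$ with $i\ge n$ removes the powers $\ge n$ from its first component. A unique combination of those with $i<n$ removes the powers $<n$ from its second component. The two operations do not interfere, so $H=V\oplus H(n,n-1)$. By $(*)$,
$$H[[t]]=V[[t]]\oplus H(n,n-1)[[t]]E. \tag{11}$$
Condition (10) forces $\Phi_n$ to be the $V[[t]]$-component of $(\zeta^n,0)E$. This component equals $\Phi_n^0$ at $t=0$, so its coefficient $h_n$ is a unit.

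Given $x$, subtract $R$-multiples of $\Phi_b,\dots,\Phi_a$ in turn to bring it into $H(a,a-1)[[t]]E$. The remainder is zero by (11).

Finally, apply this to $\partial\Phi_n/\partial t_p^+$ with $(a,b)=(n,n+p)$, and to $\partial\Phi_n/\partial t_p^-$ with $(a,b)=(n-p,n-1)$. This gives the operators $B_p^\pm$. ∎

### Proof of Theorem 3

**The background.** Make $H$ a $K$-algebra by setting $k=(\zeta^r,\zeta^{-m})$. The recurrence (3) has a solution
$$\Phi_n^0=\Big(\sum_{s\ge0}\xi_s(n)\zeta^{n-s},\ \sum_{s\ge0}\bar\xi_s(n)\zeta^{n+s}\Big),\qquad \xi_0=1,\quad \bar\xi_0(n)\ne0 .$$
Indeed, (3) prescribes $\xi_s(n+r)-\xi_s(n)$ and $\bar\xi_s(n)+v_{1n}\bar\xi_s(n-m)$ in terms of coefficients with smaller $s$. These equations can be solved recursively in both directions of $n$.

Let $\iota:K^l\to H$ be the $K$-linear map that sends the standard basis $e_{-m},\dots,e_{r-1}$ to $\Phi^0_{-m},\dots,\Phi^0_{r-1}$. By (3), $\iota(e_n)=\Phi_n^0$ for all $n$, and the $e_n$ span $\mathbb C[k]^l$. The $\Phi_n^0$ are independent, so $\iota$ maps $\mathbb C[k]^l$ isomorphically onto their span $V$.

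Let $\Phi_n$ be the wave function given by the Lemma, and put $y_n=\ln h_n$. Define $e_n(t)\in\mathbb C[k]^l[[t]]$ by $\iota e_n(t)=\Phi_n$. Apply the Lemma to $k\Phi_n$ with $(a,b)=(n-m,n+r)$ and compare the extreme coefficients. This shows that $e_n(t)$ satisfies (3) with coefficients $v_{qn}(t)$ deforming $v_{qn}$, and that
$$v_{1n}(t)=-h_n/h_{n-m}. \tag{12}$$

Let $\Psi_n(t)$ have rows $e_{n-m}(t),\dots,e_{n+r-1}(t)$, so that $\Psi_{n+1}(t)=\chi_n(t)\Psi_n(t)$. By (3), every $e_i(t)$ is an $R[k]$-combination of these rows. The equations $\partial e/\partial t_p^\pm=B_p^\pm e$ therefore define the matrices $M_n^{p\pm}$. Comparing lowest coefficients gives $B_1^-=(h_n/h_{n-1})T^{-1}$, as stated.

**The new solution.** Letting $\tau\to\infty$ in (7) gives $K^l=W\oplus U_n$. Now $(*)$ with $Q=\Psi_n(0)^{-1}\Psi_n(t)$ gives the existence and uniqueness of $\psi_n(t)$. Applying $\iota$ to (1), we get
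$$\iota\psi_n(t)=\Phi_n+\sum_{p\ge1}\sum_{q=1}^l\eta_{pn}^q\,(\zeta^{-pr},\zeta^{pm})\,\Phi_{n+q-j}.$$
Remove the factor $E$. In the first component, the double sum contains only powers of $\zeta$ below $n$. In the second, it contains only powers $\ge n$, and $\zeta^n$ occurs only for $p=q=1$. So $\iota\psi_n(t)$ has the shape (10), and by (12) its coefficient is
$$\tilde h_n=h_n+\eta^1_{1n}h_{n-m}=h_n\big(1-\eta_{1n}^1/v_{1n}\big).$$

This coefficient is a unit. Indeed, at $t=0$, (4) gives $\psi_n\equiv(1-\eta^1_{1n}/v_{1n})e_n \pmod{U_{n+1}}$, and $\psi_n\notin U_{n+1}$.

Thus $\iota\psi_n(t)$ is a normalized sequence in $\iota(W)[[t]]$. Its initial values span $\iota(W)$, because the $\psi_n(0)$ span $W$. By the Lemma it is a wave function. Hence $\varphi_n=\ln\tilde h_n$, which is (9), solves the hierarchy. ∎
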